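# MONOTONE DEFORMATIONS OF PENNER'S SIMPLICIAL COORDINATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang deformed Penner's simplicial coordinate of the decorated Teichmüller space using the functions $\int_0^x e^{ht^2}dt$, and showed that his variational method admits no others. We prove that every continuous, strictly increasing odd function gives a global coordinate. Its image is an explicit convex polytope that depends only on the supremum of the function. The embedding statement holds even for an arbitrary increasing function of two variables at each edge. Both results are also proved for surfaces with geodesic boundary, where they extend theorems of Luo and Guo. As an application, we answer a question of Yang: the equivariant homeomorphism comparing two distinct members of his family is never smooth.

## 1. Introduction

Penner [P] introduced the simplicial coordinate $\Psi$ in order to describe the cells of his decomposition of the decorated Teichmüller space (see also Bowditch–Epstein [BE]). Guo and Luo [GL1] proved that $\Psi$ maps the whole space diffeomorphically onto a convex polytope. For surfaces with geodesic boundary, Luo [L1] found an analogous coordinate, and in [L2] he placed it in a one-parameter family with weights $\cosh^h t$. The images in this family were determined by Luo for $h\ge0$ and by Guo [G] for $h<0$.

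Yang [Y] obtained the corresponding family $\Psi_h$ for punctured surfaces, with weights $e^{ht^2}$, and determined its images. In all of these works, injectivity comes from a strictly concave energy function. Yang also proved that, up to scale, his weights are the only ones for which the underlying $1$-form is closed [Y, Theorem 5.1]. We show here that this restriction belongs to the method alone. A comparison principle replaces the energy function, and it allows us to find all deformations of this form that are smooth coordinates with polytope image.

We treat the two settings together. Let $S$ be a connected oriented surface of negative Euler characteristic, of one of two kinds.

- $S$ is *punctured*: it is a closed surface minus a finite nonempty set $V$. Then $\mathcal T(S)=T_c(S)\times\mathbb R_{>0}^V$ is the decorated Teichmüller space, whose points are cusped hyperbolic metrics with a horocycle of length $r_v$ at each $v\in V$.
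- $S$ is *bordered*: it is compact with nonempty boundary. Then $\mathcal T(S)$ is the Teichmüller space of hyperbolic metrics with geodesic boundary of arbitrary lengths.

Let $T$ be an ideal triangulation of $S$, possibly with self-folded triangles, with edge set $E$ and face set $F$. A point of $\mathcal T(S)$ realizes each face as a decorated ideal triangle or as a right-angled hexagon. We call both *triangles*. A triangle has three *sides*, which lie on edges of $T$. Its three *generalized angles* are the lengths of the horocyclic or boundary arcs between the sides.

Let $H$ be the set of all $3|F|$ sides. For $s\in H$, let $e(s)$ be its edge and $\bar s$ the side glued to $s$. Write $s\sim s'$ if $s$ and $s'$ are distinct sides of one triangle, and call $\{s,s'\}$ a *corner*. The *$x$-invariant* of $s$ is
$$x_s=\frac{b+c-a}{2},$$
where $a$ is the generalized angle facing $s$ and $b,c$ are the other two. The generalized angle at a corner $\{s,s'\}$ is therefore $x_s+x_{s'}>0$. Penner's coordinate is $\Psi(e(s))=x_s+x_{\bar s}$.

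Call a function $f\colon\mathbb R^2\to\mathbb R$ *increasing* if it is continuous and $f(u,v)<f(u',v')$ whenever $u<u'$ and $v<v'$. For each edge $e$, choose one of its sides $s$ and an increasing function $f_e$. Define $\Psi_f\colon\mathcal T(S)\to\mathbb R^E$ by
$$\Psi_f(p)(e)=f_e\big(x_s(p),x_{\bar s}(p)\big).$$

**Theorem 1.1.** *Let $(S,T)$ be an ideally triangulated punctured or bordered surface.*

*(a) For any two distinct points $p,q\in\mathcal T(S)$, there is a side $s$ with*
$$\big(x_s(p)-x_s(q)\big)\big(x_{\bar s}(p)-x_{\bar s}(q)\big)>0.$$

*(b) For any increasing functions $f_e$, the map $\Psi_f$ is a homeomorphism onto an open subset of $\mathbb R^E$. If each $f_e$ is $C^k$, $1\le k\le\infty$, with nowhere vanishing gradient, then $\Psi_f$ is a $C^k$ embedding.*

For example, a metric is determined by one arbitrarily chosen $x$-invariant at each edge. It is also determined by the larger of the two at each edge.

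To describe images, define an *edge path* to be a sequence of sides $(s_1,\dots,s_n)$, $n\ge1$, with $\bar s_i\sim s_{i+1}$ for $i<n$. It starts in the triangle of $s_1$, crosses $e(s_1),\dots,e(s_n)$, and ends in the triangle of $\bar s_n$. It is an *edge loop* if also $\bar s_n\sim s_1$. A path or loop is *fundamental* if the $s_i$ are distinct, that is, if each edge is crossed at most once in each direction.

For each triangle $\Delta\in F$, choose a continuous, strictly increasing odd function $\mu_\Delta\colon\mathbb R\to\mathbb R$, and let $M_\Delta=\sup\mu_\Delta\in(0,+\infty]$. If $s$ is a side of $\Delta$, put $\mu_s=\mu_\Delta$ and $M_s=M_\Delta$. Define
$$\Psi_\mu(p)(e(s))=\mu_s\big(x_s(p)\big)+\mu_{\bar s}\big(x_{\bar s}(p)\big).$$

**Theorem 1.2.** *Let $(S,T)$ be an ideally triangulated punctured or bordered surface. Then $\Psi_\mu$ is a homeomorphism from $\mathcal T(S)$ onto the open convex polytope $P_M(T)$ of all $z\in\mathbb R^E$ satisfying*

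*(a) $z(e(s))<M_s+M_{\bar s}$ for each side $s$,*

*(b) $\sum_{i=1}^n z(e(s_i))>-M_{s_1}-M_{\bar s_n}$ for each fundamental edge path $(s_1,\dots,s_n)$,*

*(c) $\sum_{i=1}^n z(e(s_i))>0$ for each fundamental edge loop $(s_1,\dots,s_n)$.*

*If all $\mu_\Delta$ are unbounded, the image is the cone $P(T)$ defined by (c) alone. If all $\mu_\Delta$ are bounded, the image is bounded.*

The choice $\mu_\Delta(x)=\int_0^xe^{ht^2}dt$ on a punctured surface gives Theorems 1.1 and 1.2 of [Y] (see Remark 4.3 on the convention for paths). The choice $\mu_\Delta(x)=\int_0^x\cosh^ht\,dt$ on a bordered surface gives the theorems of Luo and Guo.

The hypotheses are sharp in the following sense. A single $C^1$ function $\mu$ with $\mu(0)=0$ gives a $C^1$ coordinate with polytope image on every surface if and only if $\mu$ is odd and $\mu'$ has no zero (Theorem 5.1).

We prove Theorem 1.1 in Section 2. Section 3 contains two lemmas on degenerating triangles, which are used in Section 4 to prove Theorem 1.2.

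Section 6 gives two applications, in which the same function $\mu$ is used on all triangles. For punctured $S$, let $\mathcal A=|A(S)-A_\infty(S)|\times\mathbb R_{>0}$. This is the space of isotopy classes of positively weighted arc systems that cut $S$ into polygons.

**Corollary 1.3.** *Let $S$ be punctured, and let $\mu$ be an odd increasing homeomorphism of $\mathbb R$. There is a mapping class group equivariant homeomorphism $\Pi_\mu\colon\mathcal T(S)\to\mathcal A$ that induces Penner's cell decomposition and is given by $\Psi_\mu$ on each top-dimensional cell.*

For $\mu(x)=\int_0^xe^{ht^2}dt$ with $h\ge0$, this is Yang's map $\Pi_h$. He asked whether the maps $\Pi_{h'}^{-1}\Pi_h$ are smooth [Y, Section 7].

**Theorem 1.4.** *Let $S$ be punctured, and let $\mu,\nu$ be odd increasing $C^1$ diffeomorphisms of $\mathbb R$. Then $\Pi_\nu^{-1}\Pi_\mu$ is everywhere differentiable if and only if $\mu(t)=\nu(ct)$ for some constant $c>0$. In particular, $\Pi_{h'}^{-1}\Pi_h$ is not smooth for any distinct $h,h'\ge0$.*

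## 2. A comparison principle

Put $l_*=-\infty$ in the punctured case and $l_*=0$ in the bordered case. The edge lengths give a diffeomorphism $\mathcal T(S)\to(l_*,+\infty)^E$; see [P] and [L1]. In the punctured case, the length of an edge is the signed distance between the horocycles at its ends.

Consider a triangle with side lengths $l_1,l_2,l_3$, opposite generalized angles $\theta_1,\theta_2,\theta_3$, and $x$-invariants $x_1,x_2,x_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$ when these indices refer to one triangle. For a decorated ideal triangle, the cosine law [P] reads
$$\theta_i=e^{(l_i-l_j-l_k)/2},\qquad e^{-l_i}=\theta_j\theta_k. \tag{1}$$
For a right-angled hexagon [Bu], it reads
$$\cosh\theta_i=\frac{\cosh l_i+\cosh l_j\cosh l_k}{\sinh l_j\sinh l_k},\qquad
\cosh l_i=\frac{\cosh\theta_i+\cosh\theta_j\cosh\theta_k}{\sinh\theta_j\sinh\theta_k}. \tag{2}$$
In both cases the triangles are parametrized by the convex set
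$$X=\{x\in\mathbb R^3\mid x_i+x_j>0\text{ for all }i\ne j\}.$$
Let $g_i=-l_i$ in the punctured case and $g_i=-2\log\cosh(l_i/2)$ in the bordered case.

The next lemma says that the matrix $[\partial g_i/\partial x_j]$ is weakly diagonally dominant. This was observed in [GL1, Section 2] and in the proof of [L1, Corollary 2.2], where it is used to prove concavity.

**Lemma 2.1.** *There are smooth functions $w_{ij}=w_{ji}>0$ and $\delta_i\ge0$ on $X$ such that*
$$dg_i=w_{ij}(dx_i+dx_j)+w_{ik}(dx_i+dx_k)+\delta_i\,dx_i.$$

*Proof.* In the punctured case, $g_i=\log\theta_j+\log\theta_k$ by (1). Take $w_{ij}=1/\theta_k$ and $\delta_i=0$.

In the bordered case, let $\tau=x_1+x_2+x_3=\theta_j+\theta_k-x_i$. By (2),
$$\cosh^2\frac{l_i}2=\frac{\cosh\theta_i+\cosh(\theta_j+\theta_k)}{2\sinh\theta_j\sinh\theta_k}=\frac{\cosh\tau\cosh x_i}{\sinh\theta_j\sinh\theta_k}.$$
Logarithmic differentiation gives the formula with $w_{ij}=\coth\theta_k-\tanh\tau$ and $\delta_i=\tanh\tau-\tanh x_i$. The first is positive since $\coth\theta_k>1$. The second is positive since $\tau-x_i=\theta_i>0$. q.e.d.

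The main step is the following linear statement. Pairing with a vector of signs is a standard way to use diagonal dominance, and the conclusion is in the spirit of the sign criterion of Gale–Nikaidô [GN].

**Lemma 2.2.** *Let a number $w_{ss'}=w_{s's}>0$ be given for each corner, and a number $\delta_s\ge0$ for each side. For $\xi\in\mathbb R^H$, put*
$$\eta_s=\sum_{s'\sim s}w_{ss'}(\xi_s+\xi_{s'})+\delta_s\xi_s. \tag{3}$$
*If $\eta_s=\eta_{\bar s}$ and $\xi_s\xi_{\bar s}\le0$ for all $s\in H$, then $\xi=0$.*

*Proof.* Let $\sigma_s\in\{-1,0,1\}$ be the sign of $\xi_s-\xi_{\bar s}$. Then $\sigma_{\bar s}=-\sigma_s$. Since $\xi_s\xi_{\bar s}\le0$, we also have $\sigma_s\xi_s=|\xi_s|$. Summing first by edges and then by corners gives
$$0=\sum_{s\in H}\sigma_s\eta_s=\sum_{\{s,s'\}}w_{ss'}\Big[\big(|\xi_s|+\sigma_{s'}\xi_s\big)+\big(|\xi_{s'}|+\sigma_s\xi_{s'}\big)\Big]+\sum_{s\in H}\delta_s|\xi_s|.$$
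Each expression in round brackets is nonnegative, and so is the last sum. Hence all of them vanish, and
$$\xi_s\ne0\ \text{ and }\ s'\sim s\quad\Longrightarrow\quad\sigma_{s'}=-\sigma_s\ne0. \tag{4}$$

Let $s,s',s''$ be the sides of a triangle, with $\xi_s\neq0$. By (4), $\sigma_{s'}=\sigma_{s''}=-\sigma_s\ne0$. Applying (4) to the corner $\{s',s''\}$ then forces $\xi_{s'}=\xi_{s''}=0$. By (3), the numbers $\eta_s,\eta_{s'},\eta_{s''}$ are all nonzero and have the sign of $\xi_s$. So each triangle is of one of three types:

- $\xi$ and $\eta$ vanish on its three sides;
- $\eta>0$ on its three sides, and its three values of $\sigma$ add up to $-1$;
- $\eta<0$ on its three sides, and its three values of $\sigma$ add up to $+1$.

Adjacent triangles have the same type, because $\eta_s=\eta_{\bar s}$. As $S$ is connected, all triangles have the same type. If $\xi\ne0$, this gives $\sum_{s\in H}\sigma_s=\pm|F|$, which contradicts $\sigma_{\bar s}=-\sigma_s$. q.e.d.

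*Proof of Theorem 1.1.* For (a), put $\xi_s=x_s(p)-x_s(q)$ and $\eta_s=g_s(p)-g_s(q)$. Since $g_s$ depends only on the length of $e(s)$, we have $\eta_s=\eta_{\bar s}$.

For each triangle separately, integrate the formula of Lemma 2.1 along the segment in $X$ from its $x$-invariants at $q$ to those at $p$. The intermediate triangles need not fit together. We obtain (3), with coefficients equal to the averages of $w_{ij}$ and $\delta_i$ over the segment.

If $\xi_s\xi_{\bar s}\le0$ for all $s$, then $\xi=0$ by Lemma 2.2. So $p$ and $q$ have the same edge lengths, and $p=q$. This proves (a).

For (b), let $p\ne q$. At the edge $e$ provided by (a), both arguments of $f_e$ change strictly in the same direction, so $\Psi_f(p)(e)\ne\Psi_f(q)(e)$. Thus $\Psi_f$ is injective and continuous. By invariance of domain it is a homeomorphism onto an open set.

Now suppose that each $f_e$ is $C^k$ with nowhere vanishing gradient. Its two partial derivatives are nonnegative and not both zero. Let $v$ be a tangent vector with $d\Psi_f(v)=0$, and put $\xi_s=dx_s(v)$ and $\eta_s=dg_s(v)$. The equation
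$$\partial_1f_e\cdot\xi_s+\partial_2f_e\cdot\xi_{\bar s}=0$$
gives $\xi_s\xi_{\bar s}\le0$ at every edge. By Lemmas 2.1 and 2.2, $\xi=0$, and hence $\eta=0$. Since $dg_i/dl_i\neq0$, the differentials of all edge lengths vanish on $v$, so $v=0$. The inverse function theorem completes the proof. q.e.d.

## 3. Degenerations of triangles

For short edges, it suffices to study a shortest side. This avoids the case analysis of [Y, Section 3]. The bordered case of the first lemma is contained in [G, Lemma 2.1].

**Lemma 3.1.** *If a sequence of triangles satisfies $l_1\le\min(l_2,l_3)$ and $l_1\to l_*$, then $x_1\to+\infty$.*

*Proof.* In the punctured case, (1) gives $\theta_1\le\min(\theta_2,\theta_3)$. Hence
$$2x_1\ge\max(\theta_2,\theta_3)\ge\sqrt{\theta_2\theta_3}=e^{-l_1/2}\to+\infty.$$
In the bordered case, (2) gives
$$\cosh l_1-1>\frac{\cosh\theta_1}{\sinh\theta_2\sinh\theta_3}>2e^{\theta_1-\theta_2-\theta_3}=2e^{-2x_1},$$
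and the left side tends to $0$. q.e.d.

The second lemma is a variant of [G, Lemma 2.2] and [Y, Lemma 3.4].

**Lemma 3.2.** *Suppose a sequence of triangles satisfies $l_2\ge l_3$ and $(l_1,l_2,l_3)\to(+\infty,c_2,c_3)$, where $c_2,c_3\in(l_*,+\infty]$.*

*(a) If $c_2=+\infty$, then $x_1+x_2\to0$.*

*(b) If $c_2<+\infty$, then $x_1\to-\infty$.*

*Proof.* For (a), recall that $x_1+x_2=\theta_3$. Since $l_3\le l_2$, the cosine laws give $\theta_3\le e^{-l_1/2}$ in the punctured case and $\cosh\theta_3\le\coth l_2\coth(l_1/2)$ in the bordered case. In both cases $\theta_3\to0$.

For (b), the lengths $l_2$ and $l_3$ stay in a compact subset of $(l_*,+\infty)$. By (1) or (2), $\theta_1\to+\infty$, while $\theta_2$ and $\theta_3$ stay bounded. q.e.d.

## 4. The image of $\Psi_\mu$

As in [L2], [G], [GL1] and [Y], we show that the image is both open and closed in the polytope. The idea of following a chain of long edges, used in Case 2 below, also comes from these papers.

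**Proposition 4.1.** *Each point of $\Psi_\mu(\mathcal T(S))$ satisfies conditions (a)–(c) of Theorem 1.2. It satisfies (b) and (c) for all edge paths and loops, fundamental or not.*

**Proposition 4.2.** *The set $\Psi_\mu(\mathcal T(S))$ is closed in $P_M(T)$.*

*Proof of Theorem 1.2.* There are finitely many fundamental paths and loops, so $P_M(T)$ is an open convex polytope. By Theorem 1.1, $\Psi_\mu$ is a homeomorphism onto an open set. By the two propositions, this set is a nonempty closed subset of the connected set $P_M(T)$, so the two are equal.

If all $M_\Delta$ are infinite, conditions (a) and (b) are vacuous. If all are finite, then (a), together with (b) for $n=1$, bounds every $|z(e)|$. q.e.d.

Both propositions use the following identity. If $y\in\mathbb R^H$ and $z(e(s))=y_s+y_{\bar s}$, then for each edge path
$$\sum_{i=1}^nz(e(s_i))=y_{s_1}+\sum_{i=1}^{n-1}\big(y_{\bar s_i}+y_{s_{i+1}}\big)+y_{\bar s_n}. \tag{5}$$

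*Proof of Proposition 4.1.* Put $y_s=\mu_s(x_s)$. Then $|y_s|<M_s$, which gives (a). If $s\sim s'$, then $x_s>-x_{s'}$, and the function $\mu_s=\mu_{s'}$ is odd and strictly increasing. Hence
$$y_s+y_{s'}>0\quad\text{at each corner }\{s,s'\}. \tag{6}$$
Now (b) follows from (5). For a loop, $\{\bar s_n,s_1\}$ is also a corner, and (c) follows. q.e.d.

*Proof of Proposition 4.2.* Suppose that $\Psi_\mu(p_m)\to z\in P_M(T)$. Pass to a subsequence along which:

- each edge length converges in $[l_*,+\infty]$;
- each $x_s$ converges in $[-\infty,+\infty]$;
- the ordering of the edges by length is independent of $m$, with ties broken in a fixed way.

Extend $\mu_s$ continuously by $\mu_s(\pm\infty)=\pm M_s$. Put
$$y_s^{(m)}=\mu_s(x_s(p_m)),\qquad y_s=\lim_m y_s^{(m)}=\mu_s\big(\lim_m x_s(p_m)\big).$$

The limits $y_s$ are finite. Indeed, the corner sums $y^{(m)}_s+y^{(m)}_{s'}$ are positive by (6), and their total is $2\sum_e\Psi_\mu(p_m)(e)$. So they are bounded. Each $y_s^{(m)}$ is a fixed linear combination of the three corner sums of its triangle, and is therefore bounded too. In particular, $z(e(s))=y_s+y_{\bar s}$.

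We claim that every limiting length lies in $(l_*,+\infty)$. Given this, $p_m$ converges to some $p\in\mathcal T(S)$, and $z=\Psi_\mu(p)$.

*Case 1. Some length tends to $l_*$.* Then so does the length of the shortest edge $e(s)$. Lemma 3.1 applies to both $s$ and $\bar s$. It gives $z(e(s))=M_s+M_{\bar s}$, contrary to (a).

*Case 2. No length tends to $l_*$, and some length tends to $+\infty$.* Let $L$ be the set of sides whose length tends to $+\infty$. For $s\in L$, let $s^+$ be the longer of the two sides $s'$ with $s'\sim\bar s$. Apply Lemma 3.2 to the triangle of $\bar s$. Since $\mu_{\bar s}$ is odd, we get
$$y_{\bar s}+y_{s^+}=0\quad\text{if }s^+\in L,\qquad\qquad y_{\bar s}=-M_{\bar s}\quad\text{if }s^+\notin L. \tag{7}$$

Suppose some orbit of the map $s\mapsto s^+$ stays in $L$. Then this map has a periodic orbit, which is a fundamental edge loop. By (5) and (7), the sum of $z$ along this loop is $0$, contrary to (c).

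So every orbit leaves $L$. Choose $s\in L$. Let $u_1=s,u_2,\dots,u_j$ and $v_1=\bar s,v_2,\dots,v_k$ be the orbits of $s$ and $\bar s$, each stopped just before it leaves $L$. Then
$$(s_1,\dots,s_n)=(\bar v_k,\dots,\bar v_2,u_1,\dots,u_j)$$
is an edge path. By (7), it satisfies
$$y_{s_1}=-M_{s_1},\qquad y_{\bar s_n}=-M_{\bar s_n},\qquad y_{\bar s_i}+y_{s_{i+1}}=0\quad(i<n).$$
If $s_i=s_{i'}$ with $i<i'$, deleting $s_{i+1},\dots,s_{i'}$ leaves an edge path with the same three properties. We may therefore assume that the path is fundamental. By (5), the sum of $z$ along it is $-M_{s_1}-M_{\bar s_n}$, contrary to (b). q.e.d.

**Remark 4.3.** By Proposition 4.1, the polytope is unchanged if we use all paths and loops that cross each edge at most twice, as in [G]. The arXiv text of [Y] has "at most once" for paths. This should be read as "at most twice", as the following example shows.

Take the boundary of a tetrahedron with vertices $1,2,3,4$ and all $M_\Delta=1$. Put
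$$z(12)=-\tfrac32,\qquad z(13)=z(23)=\tfrac74,\qquad z(14)=z(24)=z(34)=\tfrac14.$$
Condition (a) holds. Condition (c) holds because each passage through the face $123$ contributes at least $\frac14$, and the remaining edges have positive values. Condition (b) holds for all paths that cross each edge at most once. But the path crossing $12,14,34,24,12$ has sum $-\frac94<-2$.

## 5. Classification of the deformations

Yang's uniqueness theorem lists the functions that come from his variational principle. The next theorem lists those that give a coordinate with polytope image.

**Theorem 5.1.** *Let $\mu\colon\mathbb R\to\mathbb R$ be $C^1$ with $\mu(0)=0$, and put $\Psi_\mu(e(s))=\mu(x_s)+\mu(x_{\bar s})$. The following are equivalent.*

*(i) For every $(S,T)$, the map $\Psi_\mu$ is a $C^1$ embedding onto an open convex polytope.*

*(ii) This holds for the once-punctured torus.*

*(iii) The function $\mu$ is odd, and $\mu'$ has no zero.*

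*Proof.* Theorems 1.1 and 1.2, applied to $\mu$ or $-\mu$, show that (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). The two triangles of the once-punctured torus have the same three side lengths. So $\mathcal T(S)$ is identified with $X$, and
$$\Psi_\mu=2\big(\mu(x_1),\mu(x_2),\mu(x_3)\big).$$
This map is an immersion, and $x_1$ takes every real value on $X$. Hence $\mu'$ has no zero, and we may assume $\mu'>0$.

Let $I=\mu(\mathbb R)$, and define the $C^1$ function $\iota\colon I\to I$ by $\iota(u)=\mu(-\mu^{-1}(u))$. The projection of $\frac12\Psi_\mu(X)$ to the first two coordinates is
$$\{(u,v)\in I^2\mid v>\iota(u)\}.$$
As a projection of an open convex polytope, this set is an open convex polygon, possibly unbounded. So $\iota$ is piecewise affine. Being $C^1$, it is affine. Since $\iota(0)=0$ and $\iota'(0)=-1$, we get $\iota(u)=-u$, which says that $\mu$ is odd. q.e.d.

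## 6. $\Psi_\mu$ and the Delaunay decomposition

In this section $S$ is punctured, and a superscript records the triangulation. Put
$$C(T)=\{p\in\mathcal T(S)\mid\Psi^T(p)(e)\ge0\text{ for all edges }e\text{ of }T\}.$$
Let $\mathcal A(T)\subset\mathcal A$ be the set of weighted arc systems supported in $T$, viewed as a subset of $\mathbb R^E_{\ge0}$.

The support of $z\in\mathbb R_{\ge0}^E$ cuts $S$ into polygons exactly when the edges with $z(e)=0$ are dual to a forest. Hence
$$\mathcal A(T)=P(T)\cap\mathbb R^E_{\ge0}. \tag{8}$$
Near a point of $\mathcal A$ with support $D$, all supports contain $D$, and only finitely many triangulations contain $D$. So the sets $\mathcal A(T)$ form a locally finite closed cover of $\mathcal A$. We use Penner's theorem in the following form.

**Theorem 6.1 ([P]; see also [BE]).** *There is a mapping class group equivariant homeomorphism $\Pi\colon\mathcal T(S)\to\mathcal A$ such that, for every $T$, we have $\Pi^{-1}(\mathcal A(T))=C(T)$ and $\Pi=\Psi^T$ on $C(T)$.*

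The support $D(p)$ of $\Pi(p)$ is the Delaunay decomposition of $p$. Thus $p\in C(T)$ if and only if $T\supset D(p)$. In that case $x_s+x_{\bar s}=0$ on every edge of $T$ outside $D(p)$.

**Lemma 6.2.** *At the point $p$, the $x$-invariants of the two sides of an arc of $D(p)$ are the same for all triangulations $T\supset D(p)$.*

*Proof.* In each triangle, (1) gives
$$e^{-l_i}=x_i^2+Q,\qquad\text{where }Q=x_1x_2+x_2x_3+x_3x_1.$$
Fix a polygon of $D(p)$, triangulated by $T$. Across each diagonal we have $x_{\bar s}=-x_s$. So all triangles of the polygon have the same value of $Q$.

Let $s,s'$ be consecutive sides of the polygon, of lengths $l,l'$, and let $\alpha$ be the length of the horocyclic arc between them. When we add the generalized angles along this arc, the contributions of the diagonals cancel. Thus $x_s+x_{s'}=\alpha$. We also have $x_s^2-x_{s'}^2=e^{-l}-e^{-l'}$. Hence
$$x_s=\frac\alpha2+\frac{e^{-l}-e^{-l'}}{2\alpha},$$
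which does not involve $T$. q.e.d.

*Proof of Corollary 1.3.* The construction is that of [GL2] and [Y]. Since $\mu$ is odd and strictly increasing, $\Psi_\mu^T(p)(e)$ has the same sign as $\Psi^T(p)(e)$. By Theorem 1.2 and (8), $\Psi^T_\mu$ therefore maps $C(T)$ homeomorphically onto $\mathcal A(T)$.

By Lemma 6.2, these maps agree on overlaps. They define an equivariant surjection $\Pi_\mu$, and $\Pi_\mu(p)$ has support $D(p)$. Two points with the same image lie in a common $C(T)$, so they coincide. Finally, $\Pi_\mu$ and its inverse are continuous on each member of a locally finite closed cover, so both are continuous. q.e.d.

*Proof of Theorem 1.4.* Let $R_c$ be the diffeomorphism of $\mathcal T(S)$ that multiplies every horocycle length $r_v$ by $c>0$. It multiplies all $x$-invariants by $c$. If $\mu(t)=\nu(ct)$, then $\Pi_\nu^{-1}\Pi_\mu=R_c$, which is smooth.

Conversely, suppose that $G=\Pi_\nu^{-1}\Pi_\mu$ is differentiable, and put $\phi=\nu^{-1}\circ\mu$. We show that $\phi'(a)=\phi'(0)$ for each $a>0$. Since $\phi$ is odd, it is then linear, as required.

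*Step 1. A family of test points.* Take any triangulation and remove the edges dual to a spanning tree of its dual graph. The remaining arc system $D$ cuts $S$ into a single polygon, with $N=2|D|\ge4$ sides. Choose a triangulation $T_0\supset D$ containing a diagonal $e_0$ that joins opposite vertices of this polygon.

Identify the polygon combinatorially with a regular Euclidean $N$-gon of side length $\cos(\pi/N)/a$. Define $p_a\in\mathcal T(S)$ by requiring that $\lambda=e^{l/2}$ be the Euclidean length for each edge of $T_0$. By (1), in each triangle
$$x_i=\frac{\lambda_j^2+\lambda_k^2-\lambda_i^2}{2\lambda_1\lambda_2\lambda_3}=\frac{\cos\beta_i}{\lambda_i},$$
where $\beta_i$ is the Euclidean angle facing the side $i$.

The angle facing a side of the $N$-gon is $\pi/N$. The two angles facing a diagonal add up to $\pi$, and those facing $e_0$ are right angles. Hence $x_s=a$ on both sides of each arc of $D$, $x_s+x_{\bar s}=0$ on each diagonal, and $x_s=x_{\bar s}=0$ on $e_0$. In particular, $D(p_a)=D$.

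By Theorem 6.1 and Lemma 6.2, the following holds at $p_a$ for every $T\supset D$. The two $x$-invariants of each edge $e$ of $T$ have a common absolute value $t_e^T$, and $t_e^T=a$ for $e\in D$. Moreover, $t_{e_0}^{T_0}=0$.

*Step 2. The differential at a test point.* The point $\Pi_\mu(p_a)$ is $D$ with all weights equal to $2\mu(a)$. So
$$G(p_a)=p_{\phi(a)}=R_c(p_a),\qquad\text{where }c=\phi(a)/a.$$
Put $\tilde\nu(t)=\nu(ct)$ and $\tilde G=R_c^{-1}G=\Pi_{\tilde\nu}^{-1}\Pi_\mu$. Then $\tilde G$ fixes $p_a$. Let $B$ be its differential there.

Let $T\supset D$. By Theorem 1.1, the differentials $\omega_e^T=d\Psi^T(e)$ at $p_a$ form a basis of the cotangent space. Since $\mu'$ and $\tilde\nu'$ are even, at $p_a$ we have
$$d\Psi^T_\mu(e)=\mu'(t_e^T)\,\omega_e^T,\qquad d\Psi^T_{\tilde\nu}(e)=\tilde\nu'(t_e^T)\,\omega_e^T.$$

The identity $\Psi^T_{\tilde\nu}\circ\tilde G=\Psi^T_\mu$ holds on $C(T)$. In the chart $\Psi^T$, this set agrees near $p_a$ with a convex cone with nonempty interior based at $p_a$. So the two sides of the identity have the same differential at $p_a$. That is,
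$$B^*\omega_e^T=\kappa(t_e^T)\,\omega_e^T,\qquad\text{where }\kappa=\mu'/\tilde\nu'. \tag{9}$$
In particular, $B^*$ is diagonalizable. Note that $\kappa(0)=\phi'(0)/c$ and $\kappa(a)=\phi'(a)/c$.

*Step 3. Two eigenvalues coincide.* For every $T$, we have $\sum_e\Psi^T(e)=\frac12\sum_vr_v$. So the covector $\omega=\sum_e\omega_e^T$ does not depend on $T$. Let $\omega_0$ be its component in the $\kappa(0)$-eigenspace of $B^*$. By (9), for every $T\supset D$,
$$\omega_0=\sum_{e\in T:\ \kappa(t_e^T)=\kappa(0)}\omega_e^T. \tag{10}$$
For $T=T_0$, this sum includes the edge $e_0$. Hence $\omega_0\ne0$.

Suppose that $\kappa(a)\ne\kappa(0)$. Then no arc of $D$ occurs in (10). Let $v$ be any tangent vector at $p_a$, and let $\gamma$ be a smooth curve with $\gamma(0)=p_a$ and $\gamma'(0)=v$.

The finitely many sets $C(T)$ with $T\supset D$ cover a neighborhood of $p_a$. So one of them contains $\gamma(\varepsilon_m)$ for a sequence $\varepsilon_m\downarrow0$. For this $T$ and each of its edges $e\notin D$, the function $\Psi^T(e)$ vanishes at $p_a$ and is nonnegative on $C(T)$. Thus $\omega_e^T(v)\ge0$, and (10) gives $\omega_0(v)\ge0$.

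This holds for every $v$, so $\omega_0=0$, a contradiction. Therefore $\kappa(a)=\kappa(0)$, that is, $\phi'(a)=\phi'(0)$.

For the last assertion of the theorem, differentiate $\mu(t)=\nu(ct)$ for Yang's functions. This gives $e^{ht^2}=ce^{h'c^2t^2}$ for all $t$, which forces $c=1$ and $h=h'$. q.e.d.

## 7. Further questions

**1.** Theorem 1.1 fails if the $x$-invariants are replaced by the generalized angles $\theta,\theta'$ facing an edge. Yang conjectured that $\Phi_h(e)=\theta^{h+1}+\theta'^{\,h+1}$ defines an embedding for each $h\ne-1$ [Y, Conjecture 7.1]. The following example disproves this.

Triangulate the sphere as a bipyramid over an $n$-gon, $n\ge3$, and puncture it at the vertices. Let $e^{l/2}$ equal $1$ on the equatorial edges, $u$ on the edges at the north pole, and $v$ on the edges at the south pole. By (1), $\Phi_h$ equals $u^{-2(h+1)}+v^{-2(h+1)}$ on the equatorial edges and $2$ on all others. So $\Phi_h$ is constant along curves in $\mathcal T(S)$. It remains to determine the triangulations for which $\Phi_h$ is injective.

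**2.** Theorem 1.1 provides many more coordinates than those whose images are found in Theorem 1.2. By Theorem 5.1, their images need not be polytopes. What is the image of the coordinate that records one chosen $x$-invariant at each edge?

**3.** Theorem 1.4 settles the smoothness question of [Y]. We have not addressed the accompanying question of whether the maps $\Pi_{h'}^{-1}\Pi_h$ have bounded distortion, nor the analogue of Theorem 1.4 for the homeomorphisms of [GL2] on bordered surfaces.

## References

Numbered statements of [G], [GL1], [L1] and [Y] are cited from their arXiv versions.

[BE] B. H. Bowditch and D. B. A. Epstein, *Natural triangulations associated to a surface*. Topology 27 (1988), 91–117.

[Bu] P. Buser, *Geometry and spectra of compact Riemann surfaces*. Progr. Math. 106, Birkhäuser, 1992.

[GN] D. Gale and H. Nikaidô, *The Jacobian matrix and global univalence of mappings*. Math. Ann. 159 (1965), 81–93.

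[G] R. Guo, *On parameterizations of Teichmüller spaces of surfaces with boundary*. J. Differential Geom. 82 (2009), 629–640; arXiv:math/0612221.

[GL1] R. Guo and F. Luo, *Rigidity of polyhedral surfaces, II*. Geom. Topol. 13 (2009), 1265–1312; arXiv:0711.0766.

[GL2] R. Guo and F. Luo, *Cell decompositions of Teichmüller spaces of surfaces with boundary*. Pacific J. Math. 253 (2011), 423–438.

[L1] F. Luo, *On Teichmüller spaces of surfaces with boundary*. Duke Math. J. 139 (2007), 463–482; arXiv:math/0601364.

[L2] F. Luo, *Rigidity of polyhedral surfaces*. arXiv:math/0612714.

[P] R. C. Penner, *The decorated Teichmüller space of punctured surfaces*. Comm. Math. Phys. 113 (1987), 299–339.

[Y] T. Yang, *A deformation of Penner's simplicial coordinate*. J. Differential Geom. 89 (2011), 529–551; arXiv:1011.1615.
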